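\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\title{The bootstrap of Hotelling's $T^2$-statistic is consistent only when the central limit theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Efron's bootstrap consistently estimates the distribution of Hotelling's $T^2$-statistic in a fixed dimension. This happens if and only if the sample sum, after a nonrandom linear normalization, is asymptotically standard normal. No moments, symmetry or limit law are assumed, and the population may change with the sample size. Consistency of one bounded critical value, at any level up to $20\%$, already forces the central limit theorem. For a fixed population, the condition is membership in the generalized domain of attraction of the normal law. We also find all nonrandom limits of the bootstrap distribution. In dimension $d$ there are exactly $d+1$ of them, which extends to random vectors Hall's dichotomy between normal and Poisson limits.
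\end{abstract}

\section{Introduction}

Consider the bootstrap-$t$ confidence region for a $d$-dimensional mean vector,
\begin{equation}\label{region}
\{\mu:\ T_n^2(\mu)\le \hat q_n(\alpha)\},
\end{equation}
where $T_n^2(\mu)$ is Hotelling's statistic and $\hat q_n(\alpha)$ is the upper $\alpha$-quantile of its bootstrap distribution. For $d=1$ this is the symmetric percentile-$t$ interval. Under moment and smoothness conditions it is more accurate than the chi-squared region [Hall (1992)]. There are two situations in which one might hope that it also works when the chi-squared calibration fails.
\begin{itemize}
\item \textit{Heavy tails.} A Studentized mean can have a nondegenerate limit law when the sample mean is far from normal [Logan et al.\ (1973)]. Moreover, $T_n^2$ is affine invariant, so resampling it requires no knowledge of the norming matrices.
\item \textit{Populations that depend on $n$.} Rare events, weak identification and questions of uniform validity all lead to triangular arrays [Romano and Shaikh (2012)]. For such arrays the central limit theorem can fail even if all moments are finite.
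\end{itemize}
This raises the following question:
\begin{quote}
for which populations does the bootstrap consistently estimate the distribution of $T_n^2$, or at least its critical value?
\end{quote}

For the unstudentized mean in one dimension the answer is classical. A finite variance suffices [Bickel and Freedman (1981)]. In the domain of attraction of a nonnormal stable law the bootstrap distribution has a random limit [Athreya (1987), Knight (1989)]. Gin\'e and Zinn (1989) proved that, with nonrandom norming constants, a nonrandom limit requires attraction to the normal law. Hall (1990) allowed sample-dependent norming and found one further limit, of Poisson type. Mammen (1992) showed, for linear statistics of triangular arrays, that the bootstrap works exactly when the normal approximation does.

Less is known after Studentization. For $d=1$, Mason and Shao (2001) proved that the bootstrap $t$-statistic converges to the \emph{standard normal} law in probability if and only if the population is attracted to the normal law. This leaves open whether the bootstrap can be consistent with some other limit, or with no limit. For $d>1$, sufficient conditions allowing infinite variance are due to Sepanski (1994, 1996). Converse theorems for the sampling distribution of the statistic are a separate matter; see Gin\'e, G\"otze and Mason (1997), Gin\'e and G\"otze (2004) and Wang and Zhou (2026). We do not use them.

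We answer the question in every fixed dimension. Under the sole assumption that the sample covariance matrix is nonsingular with probability tending to one, the bootstrap is consistent at $\mu_n$ if and only if
\[
A_n\sum_{i=1}^n(X_i-\mu_n)\Rightarrow N(0,I_d)
\]
for some nonrandom matrices $A_n$. The same conclusion follows from the consistency of a single bounded critical value, for example the one at level $0.05$. To our knowledge both statements are new even for $d=1$.

The difficulty lies in the loss of information. For an unstudentized sum, the limiting bootstrap law is infinitely divisible, and its L\'evy measure records the outlying observations. The law of $T_n^2$ is a nonlinear, one-dimensional image of these data, and a critical value is just one number. We make no attempt to invert this map. We show instead that whenever a configuration of outliers occurs with positive limiting probability, so does the configuration in which one of them is repeated. The only exception is an observation whose leverage tends to one. A nonrandom bootstrap limit must be unaffected by such repetitions, and this turns out to determine it.

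Section~\ref{sec2} states the converse theorem. Section~\ref{sec3} describes the nonrandom limits of the bootstrap distribution and of a single critical value. All proofs are in Section~\ref{sec4}.

\section{A converse theorem for the bootstrap of Hotelling's $T^2$-statistic}\label{sec2}

Fix $d\ge1$. For each $n$, let $X_1,\ldots,X_n$ be i.i.d.\ random vectors in $\R^d$ with law $P_n$, and let $\mu_n\in\R^d$ be nonrandom. Put
\[
\bar X=\frac1n\sum_{i=1}^nX_i,\qquad V_n=\sum_{i=1}^n(X_i-\bar X)(X_i-\bar X)'.
\]
As in Dembo and Shao (2006) and Liu and Shao (2013), we treat Hotelling's statistic as a supremum over directions. For $z\in\R^d$ and a nonnegative definite matrix $M$, let
\begin{equation}\label{Q}
Q(z,M)=\sup_{\theta\in\R^d}\{2\theta'z-\theta'M\theta\}\in[0,\infty].
\end{equation}
This equals $z'M^{-1}z$ when $M$ is nonsingular. Let $\bar X^*$ and $V_n^*$ be computed from $n$ draws with replacement from $X_1,\ldots,X_n$, and define
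\[
T_n^2=Q\bigl(n(\bar X-\mu_n),V_n\bigr),\qquad T_n^{*2}=Q\bigl(n(\bar X^*-\bar X),V_n^*\bigr).
\]
Write $H_n$ for the law of $T_n^2$ and $\hat H_n$ for the conditional law of $T_n^{*2}$ given the sample. Both are laws on the compact space $[0,\infty]$, and $\rho$ denotes any metric for weak convergence on this space. The true and the bootstrap critical values are
\[
q_n(\alpha)=\inf\{x:H_n([0,x])\ge1-\alpha\},\qquad
\hat q_n(\alpha)=\inf\{x:\hat H_n([0,x])\ge1-\alpha\}.
\]
We make one assumption.
\begin{itemize}
\item[(C)] $\pr(V_n\text{ is nonsingular})\to1$.
\end{itemize}

\begin{theorem}\label{main}
Assume {\rm(C)} and let $0<\alpha\le1/5$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\rho(\hat H_n,H_n)\to0$ in probability.
\item[\rm(b)] $q_n(\alpha)=O(1)$ and $\hat q_n(\alpha)-q_n(\alpha)\to0$ in probability.
\item[\rm(c)] There are nonrandom matrices $A_n$ such that $A_n\sum_{i=1}^n(X_i-\mu_n)\Rightarrow N(0,I_d)$.
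\end{itemize}
When they hold, $H_n$ converges to the $\chi^2(d)$ law, and so does $\hat H_n$ in probability.
\end{theorem}

Condition (a) is weaker than consistency in the Kolmogorov distance, and by the last assertion the two are equivalent. Since $P_n$ is arbitrary, the theorem also covers uniform validity. Over a class of populations on which (C) holds uniformly, the bootstrap is uniformly consistent if and only if (c) holds along every sequence from the class.

Now let the population be fixed. A law $P$ belongs to the \emph{generalized domain of attraction of the normal law} (GDOAN) if $A_n\sum_{i\le n}(X_i-c_n)\Rightarrow N(0,I_d)$ for some nonrandom $A_n$ and $c_n$.

\begin{theorem}\label{fixed}
Let $X_1,X_2,\ldots$ be i.i.d.\ with a law $P$ that is not concentrated on an affine hyperplane, and let $\mu_n=\mu$.
\begin{itemize}
\item[\rm(i)] Each of {\rm(a)} and {\rm(b)} holds if and only if $P$ is in the GDOAN and $\ep X_1=\mu$.
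\item[\rm(ii)] $\rho(\hat H_n,H_n)\to0$ almost surely if and only if $\ep\|X_1\|^2<\infty$ and $\ep X_1=\mu$. If $\ep\|X_1\|^2=\infty$, then $\limsup_n\hat q_n(\alpha)=\infty$ almost surely for every $\alpha<e^{-1}$.
\end{itemize}
\end{theorem}

\begin{remark}
These theorems concern consistency. They do not exclude that a critical value which stays random in the limit gives the region (\ref{region}) the nominal coverage for some particular population. We also treat only resamples of size $n$; for smaller resamples see Hall and LePage (1996).
\end{remark}

\section{Nonrandom bootstrap limits}\label{sec3}

A consistent bootstrap distribution must be asymptotically nonrandom. Whether it is depends only on the leverages
\[
h_i=(X_i-\bar X)'V_n^{-1}(X_i-\bar X),\qquad 1\le i\le n,
\]
which we set to zero if $V_n$ is singular. They satisfy $h_i\le1$ and $\sum_ih_i\le d$. Let $h_{(1)}\ge h_{(2)}\ge\cdots$ be their ordered values, and put $h_{(0)}=1$. For a fixed population, Maller (1993) characterized the GDOAN by the negligibility of the largest leverage.

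\subsection{The possible limit laws}

For $0\le r\le d$, let $H^{(r)}$ be the law on $[0,\infty]$ of
\[
\chi^2(d-r)+\sum_{i=1}^r\frac{(N_i-1)^2}{N_i}.
\]
Here the $N_i$ are Poisson with mean one, all variables are independent, $\chi^2(0)=0$ and $1/0=\infty$. These $d+1$ laws are distinct, because
\begin{equation}\label{atom}
H^{(r)}(\{\infty\})=1-(1-e^{-1})^r .
\end{equation}
A law on $\R^d$ is called full if it is not concentrated on an affine hyperplane.

\begin{theorem}\label{class}
Under {\rm(C)} the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\hat H_n$ converges in probability to a nonrandom law $H$ on $[0,\infty]$.
\item[\rm(b)] For some $0\le r\le d$, $h_{(r)}\to1$ and $h_{(r+1)}\to0$ in probability.
\item[\rm(c)] For some matrices $\hat A_n$ and vectors $\hat b_n$ depending on the sample, the conditional law of $\hat A_n\bar X^*+\hat b_n$ converges in probability to a nonrandom full law $\nu$.
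\end{itemize}
In this case $H=H^{(r)}$, and $\nu$ is an affine image of the law of $(N_1,\ldots,N_r,G_1,\ldots,G_{d-r})$, where the $G_j$ are standard normal and all coordinates are independent.
\end{theorem}

For $d=1$, the alternatives $r=0$ and $r=1$ in (c) are the normal and Poisson limits of Hall (1990).

Every $r$ occurs for a fixed population. Take independent coordinates, the first $r$ with tail $1/\log t$ for $t\ge e$ and the others standard normal. In each of the first $r$ coordinates, the sample sum divided by the sample maximum tends to one in probability [Darling (1952)]. The $r$ maxima occur at different indices with probability tending to one. Divide these coordinates by their maxima and the others by $\sqrt n$. Then $V_n\to I_d$ in probability, and (b) follows.

When $r\ge1$, the bootstrap converges to the wrong law, whatever the centering. Indeed $H^{(r)}([0,1/2))>0$, whereas the following holds.

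\begin{theorem}\label{wrong}
Assume {\rm(C)} and condition {\rm(b)} of Theorem~\ref{class} with $r\ge1$. Then $\pr(T_n^2\le1/2)\to0$ for every choice of $\mu_n$.
\end{theorem}

\subsection{A single critical value}

\begin{theorem}\label{one}
Assume {\rm(C)} and let $0<\alpha\le1/5$. Then $\hat q_n(\alpha)$ converges in probability to a finite constant if and only if $h_{(1)}\to0$ in probability. In this case the constant is the upper $\alpha$-quantile of $\chi^2(d)$.
\end{theorem}

\begin{remark}
Some restriction on $\alpha$ is needed. In the example above with $d\ge2$ and $r=1$, the critical value has a finite nonrandom limit for every $\alpha>e^{-1}$, although $h_{(1)}\to1$. We do not settle the range $1/5<\alpha\le e^{-1}$.
\end{remark}

\section{Proof of main results}\label{sec4}

All statements and proofs remain valid when $n$ runs through a subsequence. The order $\preceq$ on symmetric matrices is the usual one.

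\subsection{Proof of Theorem \ref{class}}

For a finite sample $x$, write $\bar x$ for its mean and $V(x)$ for its matrix of centered sums of squares and products. If $x=(y,b)$ is obtained by adding a point $y$ to a sample $b$ of size $m$, then
\begin{equation}\label{update}
V(x)-V(b)=\frac{m}{m+1}(y-\bar b)(y-\bar b)'=\frac{m+1}{m}(y-\bar x)(y-\bar x)'.
\end{equation}
If $V(x)$ is nonsingular, there are affine coordinates in which $\bar x=0$ and $V(x)=I_d$. We call them \emph{standard coordinates} for $x$. They are unique up to an orthogonal map, and in them the leverage of a point is its squared norm.

A \emph{profile} is a finite or countable counting measure $\xi=\sum_i\delta_{u_i}$ on $\R^d\setminus\{0\}$ with $\sum_iu_iu_i'\preceq I_d$. It has at most $d/\varepsilon$ points with $\|u_i\|^2\ge\varepsilon$. Hence the profiles form a compact metrizable space under vague convergence on $\R^d\setminus\{0\}$. Convergence $\xi_n\to\xi$ means that the points can be labelled so that each point of $\xi$ is the limit of the corresponding points of $\xi_n$, while the largest norm among the points beyond the first $j$ is small for large $j$ and $n$. In particular, limits are not changed by adding points that tend uniformly to zero, or by translating all points by $o(1)$. Also, if $\xi_n\to\xi$ and matrices $B_n\to B$, then the images satisfy $B_n\xi_n\to B\xi$, where points sent to zero are deleted.

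We identify a profile with its orthogonal images, and fix a representative when a particular point is singled out. The quotient space is again compact and metrizable.

Points of norm one are called \emph{unit points}. They are orthogonal to all other points of the profile. Let $r(\xi)$ be their number, and let $\xi_r$ be the profile that consists of $r$ unit points and nothing else.

The profile $\xi(x)$ of a sample consists of its nonzero points in standard coordinates. It is empty if $V(x)$ is singular. With $X=(X_1,\ldots,X_n)$, condition (b) of Theorem~\ref{class} says that $\xi(X)\to\xi_r$ in probability.

For a profile $\xi$, put $\Gamma=I_d-\sum_iu_iu_i'$ and
\[
Z_\xi=G+\sum_i(N_i-1)u_i,\qquad M_\xi=\Gamma+\sum_iN_iu_iu_i',
\]
where $G\sim N(0,\Gamma)$ and the Poisson(1) variables $N_i$ are independent. Then $Z_\xi$ has mean zero and covariance $I_d$, and $\ep M_\xi=I_d$. Define a measure of mass at most one on $[0,\infty]$ by
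\[
\lambda_\xi(\cdot)=\pr\bigl(Q(Z_\xi,M_\xi)\in\cdot\,,\ \text{and either }M_\xi\text{ is nonsingular or }Q(Z_\xi,M_\xi)=\infty\bigr).
\]
If $u_i$ is a unit point and $N_i=0$, then $M_\xi u_i=0$ and $u_i'Z_\xi=-1$, so $Q(Z_\xi,M_\xi)=\infty$. It follows that
\begin{equation}\label{unit}
\lambda_{\xi_r}=H^{(r)},\qquad\text{and}\qquad \lambda_\xi(\{\infty\})\ge e^{-1}\quad\text{if }r(\xi)\ge1 .
\end{equation}
Poisson representations of bootstrap limits are well known; see Knight (1989), Hall (1990) and Mason and Shao (2001). We need the following version.

\begin{lemma}\label{limit}
Let $x_n$ be nonrandom samples of size $n$ with $V(x_n)$ nonsingular and $\xi(x_n)\to\xi$. In suitable standard coordinates, $(n\bar X^*,V_n^*)\Rightarrow(Z_\xi,M_\xi)$. Every weak limit point $H$ of the bootstrap laws $\hat H_n$ computed from $x_n$ satisfies $H\ge\lambda_\xi$.
\end{lemma}

\begin{proof}
Choose standard coordinates in which the profiles converge, and call the sample points $u_{n1},\ldots,u_{nn}$. Let $M^*=\sum_jX_j^*X_j^{*\prime}$. For a vector $t$ and a symmetric matrix $\Theta$,
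\[
\ep\exp\{it'n\bar X^*+i\tr(\Theta M^*)\}=(1+a_n/n)^n,\qquad
a_n=\sum_{j=1}^nf(u_{nj})-\tfrac12\|t\|^2+i\tr\Theta,
\]
where
\[
f(u)=e^{i(t'u+u'\Theta u)}-1-it'u+\tfrac12(t'u)^2-iu'\Theta u=O(\|u\|^3).
\]
Here we used $\sum_ju_{nj}=0$ and $\sum_ju_{nj}u_{nj}'=I_d$. The points of norm at most $\varepsilon$ contribute $O(\varepsilon)$ to the sum. Thus $a_n\to\int f\,d\xi-\|t\|^2/2+i\tr\Theta$, which is the logarithm of the characteristic function of $(Z_\xi,M_\xi)$. Since $V_n^*=M^*-n\bar X^*\bar X^{*\prime}$, the first assertion follows.

By (\ref{Q}), the function $Q$ is lower semicontinuous. As a map into $[0,\infty]$ it is therefore continuous at every point where it is infinite, as well as at every point where $M$ is nonsingular. Skorokhod's representation and Fatou's lemma give $\int g\,dH\ge\int g\,d\lambda_\xi$ for all continuous $g\ge0$.
\end{proof}

Every subsequence has a further subsequence along which the law of $\xi(X)$ converges. Fix such a subsequence, and let $\cS$ be the support of the limit law. It is a nonempty closed set, and each open neighborhood of a profile in $\cS$ has probability bounded away from zero for large $n$.

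For a point $v$ of $\xi$ and $k\ge1$, define
\[
\xi^{v,k}=(I_d+kvv')^{-1/2}(\xi+k\delta_v).
\]
This is the profile obtained by adding $k$ copies of $v$ and standardizing again. Let $\Pi_v$ be the orthogonal projection onto $v^\perp$. The main step is the following proposition, proved in the next subsection.

\begin{proposition}\label{clone}
Assume {\rm(C)}. If $\xi\in\cS$ and $v$ is a point of $\xi$ with $\|v\|<1$, then $\xi^{v,k}\in\cS$ for all $k\ge1$, and $\Pi_v\xi\in\cS$.
\end{proposition}

The projection $\Pi_v$ leaves the unit points unchanged, creates no new ones, and lowers the dimension spanned by the remaining points by one. Applying it at most $d$ times, we obtain
\begin{equation}\label{pure}
\xi\in\cS\quad\Longrightarrow\quad\xi_{r(\xi)}\in\cS .
\end{equation}
The matrix $\Gamma$ of $\xi^{v,k}$ is $B\Gamma B$, where $B=(I_d+kvv')^{-1/2}$. So the pair attached to $\xi^{v,k}$ has the law of
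\begin{equation}\label{pair}
\bigl(B\{Z_\xi+(K_k-k)v\},\ B\{M_\xi+K_kvv'\}B\bigr),
\end{equation}
where $K_k$ is an independent Poisson($k$) variable. The matrix $B$ does not affect the value of $Q$.

\medskip\noindent
(a)$\Rightarrow$(b). Let $\xi\in\cS$. Since $\hat H_n\to H$ in probability, we can select, along a further subsequence, nonrandom samples with nonsingular $V$ whose profiles tend to $\xi$ and whose bootstrap laws tend to $H$. Lemma~\ref{limit} gives
\begin{equation}\label{dom}
H\ge\lambda_\xi\qquad\text{for every }\xi\in\cS .
\end{equation}
By (\ref{pure}) and (\ref{unit}), $H=H^{(r(\xi))}$. By (\ref{atom}), the number $r=r(\xi)$ depends neither on $\xi$ nor on the subsequence.

Suppose that some $\xi\in\cS$ has a point $v$ with $\|v\|<1$. For large $j$ the matrix $\Gamma+\sum_{i\le j}u_iu_i'$ is nonsingular, so $M_\xi$ is nonsingular with positive probability. Hence there is $\kappa>0$ for which the event
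\[
\{\kappa I_d\preceq M_\xi\preceq\kappa^{-1}I_d,\ \|Z_\xi\|\le\kappa^{-1}\}
\]
has probability $p>0$. If this event occurs and $K_k=0$, then the matrix in (\ref{pair}) is nonsingular and
\[
\kappa\|v\|^2k^2/4\le Q(Z_\xi-kv,M_\xi)<\infty
\]
for large $k$. Applying (\ref{dom}) to $\xi^{v,k}$, we get
\[
H^{(r)}\bigl([\kappa\|v\|^2k^2/4,\infty)\bigr)\ge pe^{-k}\qquad\text{for all large }k.
\]
On the other hand, $(N-1)^2/N\le N$ for $N\ge1$, so $H^{(r)}([x,\infty))=O(e^{-x/4})$. This is a contradiction. Thus $\cS=\{\xi_r\}$ for every subsequence, which is (b).

\medskip\noindent
(b)$\Rightarrow$(a) and (c). Along any nonrandom samples with nonsingular $V$ and profiles tending to $\xi_r$, Lemma~\ref{limit} and (\ref{unit}) give $\hat H_n\to H^{(r)}$. This proves (a). For (c), use the Gram--Schmidt process to choose standard coordinates in which the $r$ points of largest leverage tend to the first $r$ basis vectors. In these coordinates the conditional law of $n\bar X^*$ tends in probability to that of $(N_1-1,\ldots,N_r-1,G_1,\ldots,G_{d-r})$.

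\medskip\noindent
(c)$\Rightarrow$(b). We use the convergence of types theorem [Billingsley (1966)]: if $Y_n$ and affine images of $Y_n$ converge in law to two full laws, then each limit is a nonsingular affine image of the other. Selecting nonrandom samples as before, we see that $\nu$ is a nonsingular affine image of the law of $Z_\xi$ for every $\xi\in\cS$. All $Z_\xi$ have mean zero and covariance $I_d$, so their laws differ only by orthogonal maps. Therefore
\[
\ep\|Z_\xi\|^4=d^2+2d+\sum_i\|u_i\|^4
\]
is determined by $\nu$. Comparing $\xi$ with $\xi_{r(\xi)}$, which lies in $\cS$ by (\ref{pure}), gives $\sum_i\|u_i\|^4=r(\xi)$. So $\xi$ has only unit points, and their number is determined by $\nu$. This proves (b) and the form of $\nu$. \qed

\subsection{Proof of Proposition \ref{clone}}

The argument is a fixed-sample analogue of inserting a point into a Poisson process.

By exchangeability, $\ep h_1\le d/n$. Thus (\ref{update}) and (C) show that $V(X_2,\ldots,X_n)$ is nonsingular with probability tending to one, and that the distance between $\xi(X)$ and $\xi(X_2,\ldots,X_n)$ tends to zero in probability. The two profiles therefore have the same limit law.

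Below, $b$ denotes a sample of size $n-2$, and $\mathbf b=(X_3,\ldots,X_n)$. Fix a representative of $\xi$ and a point $v$ of it, possibly a unit point. Let $U_\delta$ be the set of pairs $(y,b)$ such that $V(y,b)$ is nonsingular and, in some standard coordinates for $(y,b)$, the profile is at distance less than $\delta$ from $\xi$ and $\|y-v\|<\delta$. This set is open and is invariant under permutations of $b$.

\begin{lemma}\label{double}
Suppose that for every sufficiently small $\delta>0$ there are constants $c,C>0$ and, for infinitely many $n$, Borel sets $B_n\subset U_\delta$ and measurable matrix functions $D(b)$ such that
\begin{itemize}
\item[\rm(i)] $\pr((X_2,\mathbf b)\in B_n)\ge c/n$;
\item[\rm(ii)] $C^{-1}D(b)\preceq V(y,b)\preceq CD(b)$ for all $(y,b)\in B_n$.
\end{itemize}
Then $\xi^{v,1}\in\cS$.
\end{lemma}

\begin{proof}
Let $\eta>0$. For $(y,b)\in B_n$, (\ref{update}) and (ii) give $(y-\bar b)(y-\bar b)'\preceq2CD(b)$. So $D(b)^{-1/2}(y-\bar b)$ lies in the ball of radius $\sqrt{2C}$. Split this ball into $J$ Borel sets of diameter at most $\eta/\sqrt C$, where $J$ does not depend on $n$. Let $p_j(b)$ be the $P_n$-measure of the set of $y$ such that $(y,b)\in B_n$ and $D(b)^{-1/2}(y-\bar b)$ lies in the $j$th piece. Define
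\[
E_n=\bigl\{(X_2,\mathbf b)\in B_n,\ (X_1-X_2)'V(X_2,\mathbf b)^{-1}(X_1-X_2)\le\eta^2\bigr\}.
\]
Given $\mathbf b$, the points $X_1$ and $X_2$ are independent with law $P_n$. By (i), (ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\pr(E_n)\ge\ep\sum_{j=1}^Jp_j(\mathbf b)^2\ge\frac1J\Bigl(\ep\sum_{j=1}^Jp_j(\mathbf b)\Bigr)^2\ge\frac{c^2}{Jn^2}.
\end{equation}

On $E_n$, take the standard coordinates for $(X_2,\mathbf b)$ that appear in the definition of $U_\delta$. Then $\|X_1-v\|<\delta+\eta$, and the whole sample has mean $X_1/n$ and
\[
V_n=I_d+\frac{n-1}nX_1X_1'.
\]
Let $\mathcal N$ be a closed neighborhood of $\xi^{v,1}$, and put $\varepsilon=\|v\|^2/4$. The added copy of $v$ has squared norm $\|v\|^2/(1+\|v\|^2)\ge2\varepsilon$ in $\xi^{v,1}$. Hence, if $\delta$, $\eta$ and $1/n$ are small enough, $E_n$ implies that $\xi(X)\in\mathcal N$ and $h_1,h_2\ge\varepsilon$.

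No sample has more than $d/\varepsilon$ leverages that are at least $\varepsilon$. By exchangeability,
\[
n(n-1)\pr(E_n)\le\ep\bigl[\#\{(i,j):i\ne j,\ h_i,h_j\ge\varepsilon\};\ \xi(X)\in\mathcal N\bigr]
\le(d/\varepsilon)^2\,\pr(\xi(X)\in\mathcal N).
\]
Together with (\ref{CS}), this gives $\limsup_n\pr(\xi(X)\in\mathcal N)>0$. Since $\mathcal N$ is closed, it meets $\cS$. Since $\mathcal N$ is arbitrary and $\cS$ is closed, $\xi^{v,1}\in\cS$.
\end{proof}

Now let $\xi\in\cS$, $\|v\|<1$ and $\delta<(1-\|v\|)/2$. Take $B_n=U_\delta$ and $D(b)=V(b)$. With probability bounded away from zero, $\xi(X_2,\ldots,X_n)$ is so close to $\xi$ that one of these $n-1$ observations can play the role of $y$ in $U_\delta$. Exchangeability then gives (i). In standard coordinates for $(y,b)\in U_\delta$ we have
\[
V(b)=I_d-\frac{n-1}{n-2}\,yy',\qquad\|y\|\le\frac{1+\|v\|}2<1,
\]
which gives (ii) for large $n$. Thus $\xi^{v,1}\in\cS$.

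The profile $\xi^{v,k}$ contains the point $v_k=(I_d+kvv')^{-1/2}v$, which has norm less than one, and $(\xi^{v,k})^{v_k,1}=\xi^{v,k+1}$. By induction $\xi^{v,k}\in\cS$ for all $k$. Finally, $(I_d+kvv')^{-1/2}\to\Pi_v$ and $v_k\to0$, so $\xi^{v,k}\to\Pi_v\xi$. As $\cS$ is closed, $\Pi_v\xi\in\cS$. \qed

\subsection{Proof of Theorem \ref{wrong}}

Here $\cS=\{\xi_r\}$. Suppose that $\pr(T_n^2\le1/2)\ge2c>0$ along a subsequence. We show that a unit point can then be duplicated, which is impossible.

Let $\tilde T^2=Q(\sum_{i\ge2}(X_i-\mu_n),V(X_2,\ldots,X_n))$. In standard coordinates for $X$, put $z=\sum_{i=1}^n(X_i-\mu_n)$. Then $T_n^2=\|z\|^2$ and $\sum_{i\ge2}(X_i-\mu_n)=(1-1/n)z-X_1$. By (\ref{update}),
\[
\tilde T^2\le\frac{(\|z\|+\sqrt{h_1})^2}{1-2h_1}\qquad\text{when }h_1<1/2.
\]
Since $h_1\to0$ in probability, $\pr(\tilde T^2\le9/16)\ge3c/2$ for large $n$.

Let $v$ be a point of $\xi_r$, and let $\delta\le1/10$. Put $s(b)=(n-1)(\bar b-\mu_n)$, so that the points of $(y,b)$, each centered at $\mu_n$, have sum $s(b)+y-\bar b$. Define
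\[
B_n=\bigl\{(y,b)\in U_\delta:\ Q(s(b)+y-\bar b,V(y,b))\le9/16\bigr\},\qquad D(b)=V(b)+s(b)s(b)'.
\]
Since $\xi(X_2,\ldots,X_n)\to\xi_r$ in probability, exchangeability gives condition (i) of Lemma~\ref{double}.

To check (ii), use the standard coordinates for $(y,b)\in B_n$ given by $U_\delta$, and write $s=s(b)$. The vector $y-\bar b=\frac{n-1}{n-2}y$ has norm between $0.9$ and $1.1$ for large $n$, and $\|s+y-\bar b\|\le3/4$. With $e=y/\|y\|$, it follows that
\[
\|s\|\le2,\qquad|s'e|\ge0.15 .
\]
Also $\Pi_e\preceq V(b)\preceq I_d$ by (\ref{update}), so $D(b)\preceq5I_d$. For any $\theta$,
\[
0.15\,|e'\theta|\le|s'\theta|+2\|\Pi_e\theta\|,\qquad
\theta'D(b)\theta\ge\|\Pi_e\theta\|^2+(s'\theta)^2 .
\]
Hence $I_d\preceq CD(b)$ for an absolute constant $C$, and (ii) holds.

Lemma~\ref{double} now gives $\xi_r^{v,1}\in\cS$. This profile has two points of norm $2^{-1/2}$, which contradicts $\cS=\{\xi_r\}$. \qed

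\subsection{Proof of Theorem \ref{one}}

If $h_{(1)}\to0$ in probability, the conclusion follows from Theorem~\ref{class} with $r=0$. Conversely, suppose that $\hat q_n(\alpha)\to q<\infty$ in probability, and fix a subsequence and its set $\cS$ as before.

For $\xi\in\cS$, select nonrandom samples with nonsingular $V$ whose profiles tend to $\xi$, whose critical values tend to $q$, and whose bootstrap laws tend to some law $H_\xi$. Then
\begin{equation}\label{quant}
H_\xi([0,q))\le1-\alpha\le H_\xi([0,q]),\qquad\text{and so}\qquad\lambda_\xi((q,\infty])\le\alpha
\end{equation}
by Lemma~\ref{limit}. Since $\alpha<e^{-1}$, (\ref{unit}) shows that no profile in $\cS$ has a unit point. By (\ref{pure}), the empty profile $\xi_0$ lies in $\cS$. Applying (\ref{quant}) to it gives $\pr(\chi^2(d)\le q)=1-\alpha$.

We claim that
\begin{equation}\label{qbig}
q>(d+2)/2 .
\end{equation}
For $d=1$ this holds because $\pr(\chi^2(1)>3/2)>0.22$. For $d\ge2$ the $\chi^2(d)$ density is log-concave, so $\pr(\chi^2(d)\ge d)\ge e^{-1}$ by Gr\"unbaum's inequality [see Lov\'asz and Vempala (2007)]. Thus $q>d\ge(d+2)/2$.

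Suppose that $\cS$ contains a nonempty profile. Project it repeatedly as in Proposition~\ref{clone}, stopping one step before it becomes empty. This gives a nonempty $\xi\in\cS$ all of whose points are multiples of one of them, say $v$. Put
\[
Z=v'Z_\xi/\|v\|^2,\qquad M=v'M_\xi v/\|v\|^4 .
\]
These variables have finite moments of all orders, $M\ge0$, $\ep Z=0$ and $\ep Z^2=\ep M$. On $v^\perp$ the matrix $M_\xi$ is the identity and $Z_\xi$ is standard normal, independently of $(Z,M)$. So on $\{K_k\ge1\}$ the matrix in (\ref{pair}) is nonsingular, and the value of $Q$ there is
\[
\frac{(Z+K_k-k)^2}{M+K_k}+W,
\]
where $W\sim\chi^2(d-1)$ is independent of $(Z,M,K_k)$. Let
\[
\Psi(k)=\pr\bigl(W<q,\ (Z+K_k-k)^2\le(q-W)(M+K_k)\bigr).
\]
Applying (\ref{quant}) to $\xi^{v,k}$ gives
\[
\Psi(k)\ge\pr(\chi^2(d)\le q)-e^{-k}\qquad\text{for every }k\ge1 .
\]
This contradicts the next proposition. Hence $\cS=\{\xi_0\}$ for every subsequence, that is, $h_{(1)}\to0$ in probability. \qed

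\begin{proposition}\label{edge}
Let $Z$ and $M\ge0$ have finite moments of all orders, with $\ep Z=0$ and $\ep Z^2=\ep M$. Let $(Z,M)$, $W\sim\chi^2(d-1)$ and $K_k\sim{\rm Poisson}(k)$ be independent. If $q>(d+2)/2$, then
\[
\liminf_{k\to\infty}\,k\bigl\{\Psi(k)-\pr(\chi^2(d)\le q)\bigr\}<0 .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{edge}}

The Edgeworth term of order $1/k$ has the required sign, but the lattice structure of $K_k$ produces larger oscillating terms. We control these by averaging over $k$. Fix a smooth function $g\ge0$, not identically zero and supported in $[1,2]$. It suffices to show that
\begin{equation}\label{goal}
\limsup_{L\to\infty}\ \sum_kg(k/L)\bigl\{\Psi(k)-\pr(\chi^2(d)\le q)\bigr\}<0 .
\end{equation}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. On $\{W<q\}$ put $x=\sqrt{q-W}$. Then $\pr(\chi^2(d)\le q)=\ep[2\Phi(x)-1;W<q]$. We condition on $x$, $Z=z$ and $M=m$, and study
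\[
S=\sum_kg(k/L)\,\pr\bigl((z+K_k-k)^2\le x^2(m+K_k)\bigr).
\]
The event $|Z|+M>L^{1/100}$ has probability $O(L^{-2})$ and contributes $o(1)$ to (\ref{goal}). So we assume $|z|+m\le L^{1/100}$. The constants below depend only on $q$, $d$ and $g$.

Write $K_k=k+j$. The inequality in $S$ is then $k\ge\tau(j)$, where
\[
\tau(j)=(z+j)^2/x^2-m-j .
\]
Solving a quadratic inequality shows that
\begin{equation}\label{range}
\tau(j)\le2L+1\quad\Longrightarrow\quad|z+j|\le Cx\sqrt L .
\end{equation}
Let $\mathrm{He}_i$ denote the Hermite polynomials. By the local Edgeworth expansion [Petrov (1975), Chapter VII], $\pr(K_k=k+j)=p(k,j)+O(k^{-2})$ uniformly in $j$, where, with $s=j/\sqrt k$,
\[
p(k,j)=\frac{\varphi(s)}{\sqrt k}\Bigl\{1+\frac{\mathrm{He}_3(s)}{6\sqrt k}+\frac1k\Bigl(\frac{\mathrm{He}_4(s)}{24}+\frac{\mathrm{He}_6(s)}{72}\Bigr)\Bigr\}.
\]
By (\ref{range}), the probabilities in $S$ are $O(x+L^{-1/2})$. When $d\ge2$, the event $x<L^{-2/5}$ has probability $O(L^{-4/5})$, so it contributes $O(L^{-1/5})$ to (\ref{goal}). When $d=1$, $x=\sqrt q$. We may therefore also assume $x\ge L^{-2/5}$.

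\medskip\noindent\textit{From sums to integrals.}
Put $F(k,j)=g(k/L)p(k,j)$, regarded as a smooth function of two real variables. For $L\le k\le2L$,
\[
\partial_k^a\partial_j^bF=O(L^{-1/2-a-b/2}),\qquad a+b\le3 .
\]
Only $O(\sqrt L)$ integers $j$ satisfy (\ref{range}), and for these $F(k,j)\ge0$ when $L$ is large. Hence
\[
S=\sum_j\sum_{k\ge\tau(j)}F(k,j)+O(L^{-1/2}).
\]
By the midpoint rule and the nonnegativity of $F$,
\[
\sum_{k\ge\tau(j)}F(k,j)\le R(j)+O(L^{-3/2}),\qquad\text{where}\quad R(j)=\int_{\tau(j)-1/2}^\infty F(k,j)\,dk .
\]
The function $R$ is smooth and vanishes outside the interval in (\ref{range}). On that interval $\tau'=O(\sqrt L/x)$ and $\tau''=2/x^2$, so the chain rule gives $R'''=O(L^{-1}x^{-3})$. By Poisson summation,
\[
\Bigl|\sum_jR(j)-\int R(j)\,dj\Bigr|\le\int|R'''(j)|\,dj=O(L^{-1/2}x^{-2}).
\]
Since $\ep[x^{-2};x\ge L^{-2/5}]=O(\log L)$, this error is negligible. Thus, up to an error whose expectation tends to zero,
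\begin{equation}\label{SI}
S\le\int g(k/L)I(k)\,dk,\qquad
I(k)=\int p(k,j)\,1\{(z+j)^2\le x^2(k+j+m+\tfrac12)\}\,dj .
\end{equation}

\medskip\noindent\textit{Expansion of $I(k)$.}
Put $\epsilon=k^{-1/2}$. In the variable $s=\epsilon j$, the range of integration is the interval with endpoints
\[
s_\pm=\epsilon a\pm x\sqrt{1+\epsilon^2\beta},\qquad a=\frac{x^2}2-z,\qquad\beta=m+\frac12-z+\frac{x^2}4 .
\]
An antiderivative of the integrand is
\[
\Phi(s)-\varphi(s)\Bigl\{\frac{\epsilon\,\mathrm{He}_2(s)}6+\epsilon^2\Bigl(\frac{\mathrm{He}_3(s)}{24}+\frac{\mathrm{He}_5(s)}{72}\Bigr)\Bigr\}.
\]
Taylor's formula gives, with an error $O(L^{-4/3})$,
\begin{align*}
I(k)&=2\Phi(x)-1+\frac{\varphi(x)}k\Bigl\{x\beta-xa^2+\frac{a\,\mathrm{He}_3(x)}3-\frac{\mathrm{He}_3(x)}{12}-\frac{\mathrm{He}_5(x)}{36}\Bigr\}\\
&=2\Phi(x)-1+\frac{x\varphi(x)}k\Bigl\{m-z^2+\frac23x^2z-\frac{2x^4+x^2-6}{18}\Bigr\}.
\end{align*}
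Insert this in (\ref{SI}) and take expectations. The terms involving $Z$ and $M$ cancel in the limit, because $\ep Z=0$ and $\ep M=\ep Z^2$. Also $\sum_kg(k/L)=\int g(k/L)\,dk+O(1/L)$. The left side of (\ref{goal}) is therefore at most
\[
-\frac1{18}\int\frac{g(t)}t\,dt\ \cdot\ \ep\bigl[x\varphi(x)(2x^4+x^2-6);\ W<q\bigr].
\]

It remains to show that the expectation is positive. The function $2y^2+y-6$ is convex, and it is positive for $y>3/2$. If $d=1$, then $x^2=q>3/2$. If $d\ge2$, weighting by $x\varphi(x)$ gives $y=x^2$ a density proportional to $y^{1/2}(q-y)^{(d-3)/2}$ on $(0,q)$. This is a scaled beta law with mean $3q/(d+2)>3/2$, and Jensen's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{main}}

We need a triangular-array version of Maller's (1993) theorem.

\begin{lemma}\label{clt}
Under {\rm(C)}, $h_{(1)}\to0$ in probability if and only if there are nonrandom $A_n$ and $c_n$ with $A_n\sum_i(X_i-c_n)\Rightarrow N(0,I_d)$. For any such $A_n$, $A_nV_nA_n'\to I_d$ in probability.
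\end{lemma}

\begin{proof}
Suppose the convergence holds, and let $Y_i=A_n(X_i-c_n)$. Since each row is i.i.d., the array is infinitesimal. The normal convergence criterion [Kallenberg (2002), Chapters 5 and 15] gives
\[
n\pr(\|Y_1\|>\varepsilon)\to0\quad\text{for all }\varepsilon>0,\qquad n\ep[Y_1Y_1';\|Y_1\|\le1]\to I_d .
\]
Thus $\max_i\|Y_i\|\to0$ and $\sum_iY_iY_i'\to I_d$ in probability. As $\bar Y=O_P(1/n)$, both $A_nV_nA_n'\to I_d$ and $h_{(1)}\to0$ follow.

Conversely, suppose that $h_{(1)}\to0$ in probability. Let $\mathbf a=(X_2,\ldots,X_n)$, and let $G_n$ be the event that $V(\mathbf a)$ is nonsingular, so that $\pr(G_n)\to1$. On $G_n$ put $\ell(y;\mathbf a)=(y-\bar{\mathbf a})'V(\mathbf a)^{-1}(y-\bar{\mathbf a})$ and $\ell=\ell(X_1;\mathbf a)$. By (\ref{update}), $h_1=\kappa^2\ell/(1+\kappa\ell)$ with $\kappa=1-1/n$, so $\min(\ell,1)\le8h_1$. Therefore, for $0<\varepsilon\le1$,
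\begin{equation}\label{ell}
n\ep[\min(\ell,1);G_n]\le8d,\qquad
n\pr(\ell>\varepsilon,G_n)\le\frac{8d}\varepsilon\,\pr(h_{(1)}\ge\varepsilon/8)\to0 .
\end{equation}
Choose $\varepsilon_n\to0$ so slowly that $n\pr(\ell>\varepsilon_n,G_n)\to0$.

Let $\mathbf a^\circ$ be an independent copy of $\mathbf a$. By (\ref{ell}),
\[
\tr\{V(\mathbf a)^{-1}V(\mathbf a^\circ)\}\le\sum_i\ell(\mathbf a_i^\circ;\mathbf a)=O_P(1).
\]
The same bound holds with the two samples exchanged. So for some constant $K$, $\pr(V(\mathbf a)\preceq KV(\mathbf a^\circ))\ge0.9$ for large $n$. By Markov's inequality we can fix nonrandom samples $a_n$ of size $n-1$, with $V(a_n)$ nonsingular, such that
\[
nP_n\{y:\ell(y;a_n)>\varepsilon_n\}\to0,\qquad\pr\bigl(V(a_n)\preceq KV(\mathbf a)\bigr)\ge1/2 .
\]
Put $Y_i=V(a_n)^{-1/2}(X_i-\bar a_n)$, $\tilde Y_i=Y_i1\{\|Y_i\|^2\le\varepsilon_n\}$ and $\Sigma_n=n\operatorname{Cov}(\tilde Y_1)$. With probability tending to one, $Y_i=\tilde Y_i$ for all $i$. Hence $V(\tilde Y_2,\ldots,\tilde Y_n)\succeq I_d/K$ with probability at least $1/4$, and taking expectations gives $\Sigma_n\succeq I_d/(4K)$. The vectors $\Sigma_n^{-1/2}(\tilde Y_i-\ep\tilde Y_i)$ are then uniformly $o(1)$, and their sum has covariance $I_d$. Lindeberg's theorem gives the required convergence, with $A_n=\Sigma_n^{-1/2}V(a_n)^{-1/2}$ and $c_n=\bar a_n+V(a_n)^{1/2}\ep\tilde Y_1$.
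\end{proof}

Suppose that (c) of Theorem~\ref{main} holds. Lemma~\ref{clt} gives $T_n^2\Rightarrow\chi^2(d)$ and $h_{(1)}\to0$ in probability. By Theorem~\ref{class}, $\hat H_n$ tends to the $\chi^2(d)$ law in probability. This proves (a), (b) and the last assertion.

Suppose that (a) holds. Along any subsequence on which $H_n$ converges to a law $H$, we have $\hat H_n\to H$ in probability. By Theorem~\ref{class}, $H=H^{(r)}$ and the leverages satisfy condition (b) of that theorem. If $r\ge1$, then $\liminf_n\pr(T_n^2<1/2)\ge H^{(r)}([0,1/2))>0$, contrary to Theorem~\ref{wrong}. So $r=0$. By compactness, $H_n$ and $\hat H_n$ tend to the $\chi^2(d)$ law along the whole sequence, and (b) follows.

Suppose finally that (b) holds. Apply Theorem~\ref{one} along subsequences on which $q_n(\alpha)$ converges. It shows that $h_{(1)}\to0$ in probability and that $q_n(\alpha)$ tends to the upper $\alpha$-quantile of $\chi^2(d)$. Take $A_n$ and $c_n$ from Lemma~\ref{clt}, and put $\Delta_n=nA_n(c_n-\mu_n)$. If $\|\Delta_n\|\to\infty$ along a subsequence, then $T_n^2\to\infty$ in probability, contrary to $q_n(\alpha)=O(1)$. If $\Delta_n\to\Delta$ along a subsequence, then $T_n^2$ tends in law to a noncentral chi-squared variable with noncentrality $\|\Delta\|^2$. Its upper $\alpha$-quantile equals that of $\chi^2(d)$ only when $\Delta=0$. Hence $\Delta_n\to0$, which is (c). \qed

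\subsection{Proof of Theorem \ref{fixed}}

Since $P$ is full, $V_n$ is almost surely nonsingular for large $n$, and (C) holds.

(i) If $P$ is in the GDOAN, then $\ep\|X_1\|<\infty$ and one may take $c_n=\ep X_1$ [Hahn and Klass (1980), Maller (1993)]. This gives (c) of Theorem~\ref{main} when $\mu=\ep X_1$. Conversely, (c) puts $P$ in the GDOAN, so $\ep\|X_1\|<\infty$ and
\[
\tr V_n\le\max_i\|X_i\|\sum_i\|X_i\|=o(n^2)\qquad\text{almost surely}.
\]
As $T_n^2\ge n^2\|\bar X-\mu\|^2/\tr V_n$ and $T_n^2$ is tight, $\mu=\ep X_1$.

(ii) If $\ep\|X_1\|^2<\infty$, then $h_{(1)}\to0$ almost surely. By Lemma~\ref{limit}, $\hat H_n$ tends almost surely to the $\chi^2(d)$ law. If also $\ep X_1=\mu$, then $H_n$ has the same limit.

If $\ep\|X_1\|^2=\infty$, choose $\theta$ with $\ep(\theta'X_1)^2=\infty$. Kesten (1971) proved that nonnegative i.i.d.\ variables $\zeta_i$ with infinite mean satisfy $\limsup_n\zeta_n/(\zeta_1+\cdots+\zeta_{n-1})=\infty$ almost surely. Apply this to $\zeta_i=(\theta'X_i)^2$. Since
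\[
h_{(1)}\ge\frac{\{\theta'(X_n-\bar X)\}^2}{\theta'V_n\theta},
\]
we get $\limsup_nh_{(1)}=1$ almost surely. So almost every sample path has a subsequence along which the profiles converge to a profile with a unit point. By Lemma~\ref{limit} and (\ref{unit}), every limit point of $\hat H_n$ along this subsequence has mass at least $e^{-1}$ at infinity. Thus $\limsup_n\hat q_n(\alpha)=\infty$ almost surely for $\alpha<e^{-1}$.

Finally, if $\rho(\hat H_n,H_n)\to0$ almost surely, then $\ep X_1=\mu$ by (i), and $H_n$ tends to the $\chi^2(d)$ law by Theorem~\ref{main}. Hence $\hat q_n(\alpha)$ is almost surely bounded for large $n$, and so $\ep\|X_1\|^2<\infty$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}\small
\item Athreya, K. B. (1987). Bootstrap of the mean in the infinite variance case. \textit{Ann. Statist.} \textbf{15} 724--731.
\item Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory for the bootstrap. \textit{Ann. Statist.} \textbf{9} 1196--1217.
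\item Billingsley, P. (1966). Convergence of types in $k$-space. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{5} 175--179.
\item Darling, D. A. (1952). The influence of the maximum term in the addition of independent random variables. \textit{Trans. Amer. Math. Soc.} \textbf{73} 95--107.
\item Dembo, A. and Shao, Q.-M. (2006). Large and moderate deviations for Hotelling's $T^2$-statistic. \textit{Electron. Commun. Probab.} \textbf{11} 149--159.
\item Gin\'e, E. and G\"otze, F. (2004). On standard normal convergence of the multivariate Student $t$-statistic for symmetric random vectors. \textit{Electron. Commun. Probab.} \textbf{9} 162--171.
\item Gin\'e, E., G\"otze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? \textit{Ann. Probab.} \textbf{25} 1514--1531.
\item Gin\'e, E. and Zinn, J. (1989). Necessary conditions for the bootstrap of the mean. \textit{Ann. Statist.} \textbf{17} 684--691.
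\item Hahn, M. G. and Klass, M. J. (1980). Matrix normalization of sums of random vectors in the domain of attraction of the multivariate normal. \textit{Ann. Probab.} \textbf{8} 262--280.
\item Hall, P. (1990). Asymptotic properties of the bootstrap for heavy-tailed distributions. \textit{Ann. Probab.} \textbf{18} 1342--1360.
\item Hall, P. (1992). \textit{The Bootstrap and Edgeworth Expansion}. Springer, New York.
\item Hall, P. and LePage, R. (1996). On bootstrap estimation of the distribution of the Studentized mean. \textit{Ann. Inst. Statist. Math.} \textbf{48} 403--421.
\item Kallenberg, O. (2002). \textit{Foundations of Modern Probability}, 2nd ed. Springer, New York.
\item Kesten, H. (1971). Sums of random variables with infinite expectation (solution to Problem 5716). \textit{Amer. Math. Monthly} \textbf{78} 305--308.
\item Knight, K. (1989). On the bootstrap of the sample mean in the infinite variance case. \textit{Ann. Statist.} \textbf{17} 1168--1175.
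\item Liu, W. and Shao, Q.-M. (2013). A Cram\'er moderate deviation theorem for Hotelling's $T^2$-statistic with applications to global tests. \textit{Ann. Statist.} \textbf{41} 296--322.
\item Logan, B. F., Mallows, C. L., Rice, S. O. and Shepp, L. A. (1973). Limit distributions of self-normalized sums. \textit{Ann. Probab.} \textbf{1} 788--809.
\item Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \textit{Random Structures Algorithms} \textbf{30} 307--358.
\item Maller, R. A. (1993). Quadratic negligibility and the asymptotic normality of operator normed sums. \textit{J. Multivariate Anal.} \textbf{44} 191--219.
\item Mammen, E. (1992). Bootstrap, wild bootstrap, and asymptotic normality. \textit{Probab. Theory Related Fields} \textbf{93} 439--455.
\item Mason, D. M. and Shao, Q.-M. (2001). Bootstrapping the Student $t$-statistic. \textit{Ann. Probab.} \textbf{29} 1435--1450.
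\item Petrov, V. V. (1975). \textit{Sums of Independent Random Variables}. Springer, Berlin.
\item Romano, J. P. and Shaikh, A. M. (2012). On the uniform asymptotic validity of subsampling and the bootstrap. \textit{Ann. Statist.} \textbf{40} 2798--2822.
\item Sepanski, S. J. (1994). Asymptotics for multivariate $t$-statistic and Hotelling's $T^2$-statistic under infinite second moments via bootstrapping. \textit{J. Multivariate Anal.} \textbf{49} 41--54.
\item Sepanski, S. J. (1996). Asymptotics for multivariate $t$-statistic for random vectors in the generalized domain of attraction of the multivariate normal law. \textit{Statist. Probab. Lett.} \textbf{30} 179--188.
\item Wang, S. and Zhou, W. (2026). Hotelling's $T^2$ and the generalized domain of attraction of the normal law. arXiv:2611.14977.
\end{list}

\end{document}
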